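\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{keyproposition}{Proposition~\ref{proposition: dichotomy}}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\Zp}{\integers_{(p)}}

\newcommand{\dichotomytext}{%
Let $M$ be as in Theorem~\ref{theorem: main}, and let $S$ be a simple
subquotient of $M$ with $pS=0$. Then either $S(\Sigma_n/D)=0$ for every
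$D\in\Ecal$, or $S(\Sigma_n/K)=0$ for every $K\in\Iso(Z)$.}

\begin{document}

\title[Partition complexes and simple Mackey functors]
{Bredon homology of partition complexes via simple Mackey functors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arone, Dwyer and Lesh showed that, for a large class of $p$-local Mackey
functors, the Bredon homology and cohomology of the partition complex either
vanish or come from a Tits building. We give a short and elementary proof. The
argument reduces to simple Mackey functors, for which the relevant chain
complex is either zero or a retract of the chains on an equivariantly
contractible space.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$, and order the partitions of $\n=\{1,\ldots,n\}$ so that coarser
partitions are larger. A partition is \emph{proper} if it has more than one
class, and \emph{nontrivial} if some class has more than one element. The
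partition complex $\Pcal_n$ is the nerve of the poset of proper nontrivial
partitions. Its unreduced suspension $\Pcal_n^\diamond$, based at one of the two
poles, is a pointed $\Sigma_n$-space. Arone, Dwyer and Lesh~\cite{ADL} computed
the Bredon homology and cohomology of this space for a large class of
coefficients. Our purpose is to give a simpler proof of their theorem.

The statement compares $\Pcal_n$ with a Tits building. Fix a prime~$p$. When
$n=p^k$, identify $\n$ with the group $\Delta_k=(\integers/p)^k$. Translation
embeds $\Delta_k$ in $\Sigma_n$, with normalizer $\Aff_k=\Delta_k\rtimes\GL_k$,
where $\GL_k=\GL_k(\field_p)$. Let $B_k$ be the nerve of the poset of proper
nonzero subgroups of~$\Delta_k$. Sending a subgroup to its partition into cosets
defines an $\Aff_k$-map $B_k\to\Pcal_n$, and hence a $\Sigma_n$-map
\[
\alpha\colon {\Sigma_n}_+\wedge_{\Aff_k}
   \left({E\GL_k}_+\wedge B_k^\diamond\right)\longrightarrow\Pcal_n^\diamond .
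\]

For any $n$, let $\Ecal$ be the set of elementary abelian $p$-subgroups of
$\Sigma_n$ whose action on $\n$ is free and not transitive. It contains the
trivial group, and it is closed under conjugation and passage to subgroups. The
centralizer $C_{\Sigma_n}(D)$ of a subgroup $D$ acts on the $\Sigma_n$-set
$\Sigma_n/D$, and so on the value of any Mackey functor there. We regard
$\Sigma_n$ as the group of permutation matrices in~$\GL_n\reals$.

\begin{theorem}[{\cite[Theorem 1.1]{ADL}}]\label{theorem: main}
Let $M$ be a Mackey functor for $\Sigma_n$ with values in $\Zp$-modules that
has the following properties.
\begin{enumerate}
\item\label{condition: projective}
$M$ is projective relative to $p$-subgroups.
\item\label{condition: centralizer}
For each $D\in\Ecal$, the elements of $C_{\Sigma_n}(D)$ that lie in the identity
component of $C_{\GL_n\reals}(D)$ act as the identity on $M(\Sigma_n/D)$.
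\item\label{condition: involution}
If $p$ is odd, then for each $D\in\Ecal$, the odd involutions in
$C_{\Sigma_n}(D)$ act as $-1$ on $M(\Sigma_n/D)$.
\end{enumerate}
Then $\tilde H_*^{\Sigma_n}(\Pcal_n^\diamond;M)$ and
$\tilde H^*_{\Sigma_n}(\Pcal_n^\diamond;M)$ are zero unless $n$ is a power
of~$p$. When $n=p^k$, the map $\alpha$ is an isomorphism on both
$\tilde H_*^{\Sigma_n}(-;M)$ and $\tilde H^*_{\Sigma_n}(-;M)$.
\end{theorem}

No finiteness is assumed of $M$. The proof is completed in
Section~\ref{section: proof}, and it uses no result of~\cite{ADL}. For the
resulting formula in terms of the Steinberg module,
see~\cite[Corollary~1.2]{ADL}.

\subsubsection*{Connection with other work}
Theorem~\ref{theorem: main} refines calculations of Arone--Mahowald~\cite{AM}
and Arone--Dwyer~\cite{AD}, and it is applied in~\cite{AB, Rezk}. To our
knowledge, the only previous proof is the original one. It approximates
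$\Pcal_n$ by a space with $p$-group isotropy, and then removes the members of
$\Ecal$ from the approximation one conjugacy class at a time. Each removal
requires an ampleness theorem, of the kind studied in~\cite{Dwyer, Grodal}, for
posets of $p$-subgroups of Weyl groups. Its hypotheses are checked by analyzing
the isotropy groups of $\Pcal_n$ as wreath products. The proof below needs no
approximations, posets of $p$-subgroups, spectral sequences or wreath products.

Two related results have proofs that avoid the removal argument. The unitary
analogue in~\cite{ADL-toral} uses Smith theory and acyclicity properties that
$\Pcal_n$ lacks. Knudsen and Li~\cite{KL} have recently reproved the
Arone--Mahowald vanishing theorem using configuration spaces. Their statement
concerns the cohomology of symmetric groups rather than general Mackey functors.

Most of our general tools are known, although we include their short proofs.
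Lemma~\ref{lemma: subquotients} belongs to Dress's induction
theory~\cite{Dress}; see also~\cite{TW-structure}.
Proposition~\ref{proposition: first criterion} is a variant of an argument of
Webb~\cite{Webb}. Proposition~\ref{proposition: second criterion} is a
consequence of Th\'evenaz and Webb's description of the values of a simple Mackey
functor as images of trace maps~\cite{TW-simple, TW-structure}. Composition
factors of Mackey functors have been used in group cohomology before, for example
by Symonds~\cite{Symonds}. The fixed point calculation of
Section~\ref{section: fixed points} is from~\cite[Sections~6 and~10]{ADL}, and we
only merge its cases; see~\cite{AB} for arbitrary subgroups. The idea of looking
for centralizing $p$-elements and odd involutions is
from~\cite[Section~8]{ADL}. Our contributions are the reduction of
Theorem~\ref{theorem: main} to Proposition~\ref{proposition: dichotomy} below,
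and the direct construction in Lemma~\ref{lemma: centralizing element} that
suffices to prove it.

\medskip
Here is an outline of the proof. Let $Z$ be the reduced mapping cone of $\alpha$
if $n$ is a power of $p$, and let $Z=\Pcal_n^\diamond$ otherwise. The theorem
says that the reduced Bredon homology and cohomology of $Z$ vanish. By Nakayama's
lemma, it is enough to prove this with $M$ replaced by a simple subquotient $S$
that is killed by~$p$. Write $\Iso(Z)$ for the set of stabilizers of the cells of
$Z$ other than the basepoint. The main point is the following alternative.

\begin{keyproposition}
\dichotomytext
\end{keyproposition}

In the second case, the Bredon chain groups of $Z$ are all zero. In the first
case, a transfer argument applies, because $Z^Q$ is contractible for every
$p$-subgroup $Q\notin\Ecal$.

\begin{example}
Let $n=3$ and $p=2$, so that $\Ecal$ contains only the trivial group. The
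reduced Bredon chain complex of $Z$ is
$S(\Sigma_3/\Sigma_2)\to S(\Sigma_3/\Sigma_3)$. The simple functor
$S(T)=\field_2[T^{\Sigma_2}]$ falls under the first case, and the complex is an
isomorphism $\field_2\to\field_2$. The simple functor that sends $T$ to the image
of $\sum_{\sigma\in\Sigma_3}\sigma$ on $\field_2[T]$ falls under the second case,
and the complex is zero.
\end{example}

\subsubsection*{Organization}
Sections~\ref{section: background}--\ref{section: criteria} concern an arbitrary
finite group. They give background, the reduction to simple coefficients, and one
vanishing criterion for each side of the alternative.
Sections~\ref{section: fixed points} and~\ref{section: centralizers} check the
hypotheses of these criteria for~$Z$, and Section~\ref{section: proof} concludes.

\subsubsection*{Notation and Terminology}
The letter $G$ denotes a finite group, and $P$ a Sylow $p$-subgroup of~$G$. All
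Mackey functors take values in $\Zp$-modules. A \emph{$G$-complex} is a pointed
$G$-CW complex with finitely many cells in each dimension. We identify nerves
with their realizations and use the bar construction for $E\GL_k$, so that $Z$ is
a $\Sigma_n$-complex. For any $G$-complex $X$, we define $\Iso(X)$ as for~$Z$. An
\emph{odd involution} is an odd permutation of order~$2$.

\section{Mackey functors and Bredon homology}
\label{section: background}

This section fixes notation and lists the standard facts that we need.

\subsubsection*{Mackey functors}
A Mackey functor $M$ for $G$ assigns a module $M(T)$ to each finite $G$-set $T$,
and a covariant map $f_*$ and a contravariant map $f^*$ to each $G$-map~$f$,
functorially. It takes disjoint unions to direct sums, and it satisfies the
\emph{Mackey axiom}: if $f\colon T\to T''$ and $g\colon T'\to T''$ have pullback
$T\xleftarrow{a}U\xrightarrow{b}T'$, then $g^*f_*=b_*a^*$. By additivity,
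$b_*a^*$ is a sum with one term for each orbit of~$U$. If $w$ is an isomorphism,
the axiom gives $w^*=(w^{-1})_*$. An element $c\in C_G(D)$ acts on $M(G/D)$
through the automorphism $\bar c\colon\sigma D\mapsto\sigma c^{-1}D$ of~$G/D$.

Mackey functors form an abelian category, with kernels and cokernels computed
objectwise. A nonzero Mackey functor is \emph{simple} if it has no proper nonzero
subfunctor. By the Mackey axiom, the subfunctor $\langle x\rangle$ generated by
an element $x\in M(T)$ is given by
\begin{equation}\label{equation: generated}
\langle x\rangle(T')=\operatorname{span}_{\Zp}
 \left\{\,b_*a^*x \ \middle|\
   T\xleftarrow{a}G/H\xrightarrow{b}T',\ H\subseteq G\,\right\}.
\end{equation}
In particular, its values are finitely generated.

We say that $M$ is \emph{projective relative to $p$-subgroups} if the projection
induces a split surjection of Mackey functors $M(G/P\times-)\to M$. One gets the
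same notion on replacing $G/P$ by the disjoint union of the orbits $G/Q$ over
$p$-subgroups $Q$, since each of these two $G$-sets maps to the other.

\subsubsection*{Bredon homology and cohomology}
Let $X$ be a $G$-complex, and let $X_i$ be the finite $G$-set of its $i$-cells
other than the basepoint. The reduced Bredon chain and cochain complexes of
$X$~\cite{Bredon} both have $M(X_i)$ in degree~$i$, and their differentials are
natural in~$M$. Every argument below applies equally to both, so we write
$h(X;M)$ for either $\tilde H^G_*(X;M)$ or $\tilde H_G^*(X;M)$.

As a functor of $X$, this is invariant under $G$-homotopy and takes cofiber
sequences to long exact sequences. As a functor of $M$, it takes short exact
sequences to long exact sequences and commutes with directed unions, as one sees
from the complexes. The complexes also show that
\[
h(X;M(G/P\times-))\cong h(G/P_+\wedge X;M).
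\]

\section{Reduction to simple coefficients}
\label{section: reduction}

We show that vanishing can be tested on simple subquotients, and that these
inherit hypothesis~\eqref{condition: projective} of
Theorem~\ref{theorem: main}.

\begin{lemma}\label{lemma: reduction}
Let $X$ be a $G$-complex. If $h(X;S)=0$ for every simple subquotient $S$ of $M$
with $pS=0$, then $h(X;M)=0$.
\end{lemma}

\begin{proof}
By~\eqref{equation: generated}, $M$ is the directed union of its subfunctors with
finitely generated values, so we may assume that $M$ has finitely generated
values. The kernel and cokernel of $p\colon M\to M$ then have finite values, and
hence finite composition series. Therefore $h(X;-)$ vanishes on both, and $p$
acts invertibly on $h(X;M)$. In each degree $h(X;M)$ is a finitely generated
$\Zp$-module, so it is zero by Nakayama's lemma.
\end{proof}

The next proof uses Burnside's theorem that two finite $P$-sets are isomorphic if
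every subgroup of $P$ has the same number of fixed points in
each~\cite[Chapter~XII]{Burnside}.

\begin{lemma}\label{lemma: subquotients}
If $M$ is projective relative to $p$-subgroups, then so is every subquotient
of~$M$.
\end{lemma}

\begin{proof}
For a finite $G$-set $U$, let $\beta_U$ be the operator $\pi_*\pi^*$ on $M(T)$,
where $\pi\colon U\times T\to T$ is the projection. By the Mackey axiom,
$\beta_U$ is an endomorphism of $M$, and $U\mapsto\beta_U$ takes disjoint unions
to sums and products to composites. If $U$ and $U'$ are isomorphic as $P$-sets,
then $U\times G/P\cong U'\times G/P$ as $G$-sets over $G/P$. Hence
$\beta_U=\beta_{U'}$ on $M(G/P\times T)$, and so also on its quotient~$M(T)$.

Consider the polynomial
\[
\phi(t)=\prod_{Q\subseteq P}\left(t-\left|(G/P)^Q\right|\right),
\]
and write $\phi=\phi_+-\phi_-$, where $\phi_\pm$ have nonnegative integer
coefficients. The $G$-sets $\phi_+(G/P)$ and $\phi_-(G/P)$ have equally many
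$Q$-fixed points for each subgroup $Q\subseteq P$, so they are isomorphic as
$P$-sets. Thus $\phi(\beta_{G/P})=0$ on $M$, and therefore on any
subquotient~$S$. Since $|(G/P)^Q|\equiv|G/P|\not\equiv0\pmod p$, the constant
term of $\phi$ is a unit in~$\Zp$. So $\beta_{G/P}$ is an automorphism of $S$,
and $\pi^*\beta_{G/P}^{-1}$ splits $\pi_*\colon S(G/P\times-)\to S$.
\end{proof}

\section{Two vanishing criteria}
\label{section: criteria}

Our first criterion says that fixed point spaces may be ignored at subgroups
where the coefficients vanish. The second says when a simple Mackey functor
vanishes at a given subgroup.

\begin{proposition}\label{proposition: first criterion}
Let $\Fcal$ be a set of subgroups of $G$ that is closed under conjugation and
passage to subgroups. Let $X$ be a $G$-complex such that $X^Q$ is contractible
for every $p$-subgroup $Q\notin\Fcal$. If $S$ is projective relative to
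$p$-subgroups and $S(G/D)=0$ for all $D\in\Fcal$, then $h(X;S)=0$.
\end{proposition}

\begin{proof}
By projectivity, $h(X;S)$ is a retract of $h(Y;S)$, where $Y=G/P_+\wedge X$. Let
$Y'\subseteq Y$ consist of the basepoint and the cells whose stabilizers are not
in~$\Fcal$. This is a $G$-subcomplex, because $\Fcal$ is closed under conjugation
and passage to subgroups. The omitted cells contribute nothing to the chains or
cochains with coefficients in~$S$, so $h(Y;S)\cong h(Y';S)$.

Each $Q\in\Iso(Y')$ is a $p$-subgroup outside $\Fcal$, so
\[
(Y')^Q=Y^Q=(G/P)^Q_+\wedge X^Q
\]
is contractible. We can therefore build a pointed $G$-homotopy from the identity
of $Y'$ to the constant map, one orbit of cells at a time: the obstruction to
extending it over $G/Q\times D^i$ lies in $\pi_i((Y')^Q)=0$. Hence $h(Y';S)=0$.
\end{proof}

\begin{proposition}\label{proposition: second criterion}
Let $S$ be a simple Mackey functor, let $D$ be minimal among subgroups with
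$S(G/D)\neq0$, and let $v\in S(G/D)$ be nonzero. Let $K\subseteq G$ be a
subgroup. Suppose that each conjugate of $K$ containing $D$ also contains an
element $c\in C_G(D)\setminus D$, of some prime order~$\ell$, such that
\begin{equation}\label{equation: norm}
v+cv+\cdots+c^{\ell-1}v=0.
\end{equation}
Then $S(G/K)=0$.
\end{proposition}

\begin{proof}
By minimality of $D$, a map $G/H\to G/D$ is an isomorphism whenever
$S(G/H)\neq0$. Suppose that $S(G/K)\neq0$. Since $\langle v\rangle=S$, some term
$b_*a^*v\in S(G/K)$ in~\eqref{equation: generated} is nonzero, and its map $a$
must be an isomorphism. So $f_*v\neq0$ for some $f\colon G/D\to G/K$. Likewise,
since $\langle f_*v\rangle=S$, some term $b_*a^*f_*v\in S(G/D)$ is nonzero, and
its map $b$ must be an isomorphism. So $g^*f_*v\neq0$ for some
$g\colon G/D\to G/K$.

Now compute $g^*f_*v$ by the Mackey axiom. An orbit in the pullback of $f$ and
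$g$ contributes only if it projects isomorphically to $G/D$. Such orbits are the
graphs of the automorphisms $w$ of $G/D$ with $gw=f$, so
\[
g^*f_*v=\sum_{gw=f}w_*v .
\]
The stabilizer of $f(eD)$ is a conjugate of $K$ containing $D$. Choose $c$ in it
as in the hypothesis. Then $\bar c$ has order $\ell$ and $f\bar c=f$. The sum
therefore runs over a union of cosets $w\langle\bar c\rangle$, and each coset
contributes $w_*(v+cv+\cdots+c^{\ell-1}v)=0$. This is a contradiction.
\end{proof}

\section{Fixed point spaces}
\label{section: fixed points}

We return to the $\Sigma_n$-complex $Z$ of the introduction, and verify the
hypothesis of Proposition~\ref{proposition: first criterion}.

\begin{proposition}\label{proposition: fixed points}
If $Q$ is a $p$-subgroup of $\Sigma_n$ and $Q\notin\Ecal$, then $Z^Q$ is
contractible.
\end{proposition}

Most subgroups are covered by the following lemma.

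\begin{lemma}\label{lemma: contraction}
If $Q$ is a $p$-subgroup of $\Sigma_n$, then $\Pcal_n^Q$ is contractible unless
$Q$ is elementary abelian and acts freely on~$\n$.
\end{lemma}

\begin{proof}
Let $N$ be the normal subgroup of $Q$ generated by the Frattini subgroup of $Q$
and the stabilizers in $Q$ of the points of~$\n$. If $N$ is trivial, then $Q$ is
elementary abelian and acts freely. So assume that $N$ is nontrivial. The
partition $\nu$ of $\n$ into $N$-orbits is then nontrivial and $Q$-invariant.

We claim that if $\lambda$ is a proper $Q$-invariant partition, then the join
$\lambda\vee\nu$ is proper. Otherwise $N$ acts transitively on the classes
of~$\lambda$. The stabilizer $R\subseteq Q$ of one class is then a proper
subgroup with $NR=Q$. Choose a maximal subgroup $R'$ of $Q$ containing~$R$. It
contains the Frattini subgroup. It is also normal in $Q$, so it contains the
stabilizer of every class, and hence of every point. Thus $NR\subseteq R'$, a
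contradiction.

Applying the claim to the partition into singletons shows that $\nu$ is proper.
The inequalities $\lambda\leq\lambda\vee\nu\geq\nu$ now contract $\Pcal_n^Q$
to~$\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition: fixed points}]
Let $A$ be the source of $\alpha$ if $n=p^k$, and a point otherwise. Then $Z^Q$
is the mapping cone of $A^Q\to(\Pcal_n^\diamond)^Q$. When $n=p^k$, the group
$\Delta_k$ acts trivially on $E\GL_k\times B_k^\diamond$ and $\Aff_k/\Delta_k$
acts freely, so $\Iso(A)$ consists of the conjugates of~$\Delta_k$.

Suppose that $Q$ is not an elementary abelian group acting freely. Then $Q$ lies
in no member of $\Iso(A)$, so $A^Q$ is a point, while $(\Pcal_n^\diamond)^Q$ is
contractible by Lemma~\ref{lemma: contraction}. Hence $Z^Q$ is contractible.

Otherwise $Q$ acts freely and transitively, because $Q\notin\Ecal$. Then
$n=p^k$, and after conjugating we may assume that $Q=\Delta_k$. In a
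translation-invariant partition of $\Delta_k$, we have $x\sim y$ if and only if
$x-y\sim0$. So the class of $0$ is a subgroup and the other classes are its
cosets, which shows that $\Pcal_n^{Q}=B_k$. Since $\Aff_k$ is the normalizer
of~$Q$, the map $\alpha^Q$ is the projection
${E\GL_k}_+\wedge B_k^\diamond\to B_k^\diamond$. This is a homotopy equivalence,
so again $Z^Q$ is contractible.
\end{proof}

\section{Centralizing elements in isotropy groups}
\label{section: centralizers}

This section proves the alternative stated in the introduction. It is the only
place where hypotheses~\eqref{condition: centralizer}
and~\eqref{condition: involution} are used.

\begin{proposition}\label{proposition: dichotomy}
\dichotomytext
\end{proposition}

Two lemmas supply the element $c$ and the vector $v$ required by
Proposition~\ref{proposition: second criterion}.

\begin{lemma}\label{lemma: centralizing element}
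Let $D\in\Ecal$ and $K\in\Iso(Z)$, with $D\subseteq K$. Then $K$ contains an
element $c\in C_{\Sigma_n}(D)\setminus D$ that has order $p$ or is an odd
involution.
\end{lemma}

\begin{proof}
If $K$ is conjugate to $\Delta_k$, then $D\neq K$ because $D$ is not transitive,
and any $c\in K\setminus D$ will do. Otherwise $K$ is the stabilizer of a chain of
nontrivial partitions; the empty chain accounts for the second pole of
$\Pcal_n^\diamond$. Choose distinct points $x,y\in\n$ that are equivalent in the
finest partition of the chain, or any two distinct points if the chain is empty.
Since $D\subseteq K$, the points $dx$ and $dy$ are equivalent in every partition
of the chain, for every $d\in D$.

Define a permutation $c$ by $c(dx)=dy$ for all $d\in D$, which is possible
because $D$ acts freely. If $y\notin Dx$, also put $c(dy)=dx$. Let $c$ fix all
other points. Then $c$ commutes with $D$. It moves each point within its class in
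every partition of the chain, so $c\in K$.

If $y\notin Dx$, then $c$ interchanges two $D$-orbits, so $c\notin D$. It is a
product of $|D|$ disjoint transpositions, so it has order $p$ if $p=2$ and is an
odd involution if $p$ is odd.

If $y=ax$ with $a\in D$, then $c$ agrees with $a$ on $Dx$, so it has order~$p$.
As $D$ is not transitive, $c$ has a fixed point, and so again $c\notin D$.
\end{proof}

\begin{lemma}\label{lemma: vector}
Let $M$ be as in Theorem~\ref{theorem: main}, and let $D\in\Ecal$. Let $V$ be a
nonzero subquotient of the $C_{\Sigma_n}(D)$-module $M(\Sigma_n/D)$ with $pV=0$.
Then there is a nonzero $v\in V$ that satisfies~\eqref{equation: norm} for every
$c\in C_{\Sigma_n}(D)$ that has order $p$ or is an odd involution.
\end{lemma}

\begin{proof}
If $p$ is odd, take any nonzero $v$. For an odd involution $c$ we have $v+cv=0$
by hypothesis~\eqref{condition: involution}. If $c$ has order $p$, then it has no
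negative real eigenvalue, so $(1-t)I+tc$ is a path from the identity to $c$ in
$C_{\GL_n\reals}(D)$. By hypothesis~\eqref{condition: centralizer}, $c$ fixes
$v$, and the sum in~\eqref{equation: norm} is $pv=0$.

If $p=2$, then $\reals^n$ is the direct sum of the joint eigenspaces of~$D$. So
$C_{\GL_n\reals}(D)$ is a product of real general linear groups, and its group of
components is a $2$-group. By hypothesis~\eqref{condition: centralizer},
$C_{\Sigma_n}(D)$ acts on the nonzero $\field_2$-vector space $V$ through a
$2$-group, and therefore fixes some $v\neq0$. Then $v+cv=2v=0$ for every~$c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition: dichotomy}]
Suppose that $S(\Sigma_n/D)\neq0$ for some $D\in\Ecal$. Since $\Ecal$ is closed
under passage to subgroups, we may take $D$ to be minimal among all subgroups
with $S(\Sigma_n/D)\neq0$. Choose $v\in S(\Sigma_n/D)$ by
Lemma~\ref{lemma: vector}. The set $\Iso(Z)$ is closed under conjugation, so by
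Lemma~\ref{lemma: centralizing element} every $K\in\Iso(Z)$ satisfies the
hypothesis of Proposition~\ref{proposition: second criterion}. Hence
$S(\Sigma_n/K)=0$.
\end{proof}

\section{Proof of the main theorem}
\label{section: proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
By the long exact sequence of a mapping cone, both assertions follow once we show
that $h(Z;M)=0$. By Lemma~\ref{lemma: reduction}, it is enough to show that
$h(Z;S)=0$ for each simple subquotient $S$ of $M$ with $pS=0$. We take the two
cases of Proposition~\ref{proposition: dichotomy} in turn.

Suppose that $S(\Sigma_n/D)=0$ for all $D\in\Ecal$. By
Lemma~\ref{lemma: subquotients}, $S$ is projective relative to $p$-subgroups. By
Proposition~\ref{proposition: fixed points}, $Z^Q$ is contractible for every
$p$-subgroup $Q\notin\Ecal$. So $h(Z;S)=0$ by
Proposition~\ref{proposition: first criterion}, applied with $\Fcal=\Ecal$.

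Otherwise $S(\Sigma_n/K)=0$ for all $K\in\Iso(Z)$. Then the reduced Bredon chain
and cochain complexes of $Z$ are zero, and again $h(Z;S)=0$.
\end{proof}

\end{document}
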